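\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
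\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\pa}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf claim #1.}\quad #2\par\medskip}

\begin{document}
\title{Testing the overconvergence of $p$-adic differential equations
on a single curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shiho showed that an integrable connection on a strict neighborhood is
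overconvergent once it is overconvergent on all curves. We show that, over any
residue field, one disc chosen independently of the connection is enough.
So is any one proper curve whose normal bundle is more positive than the
irregularity of the connection, and this bound is optimal. We also show that
the criterion by all curves is false for convergent isocrystals which are not
assumed to extend to a strict neighborhood.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discrete valuation ring $O_K$ whose fraction field $K$ has
characteristic $0$ and whose residue field $k$ has characteristic $p>0$.
As in \cite{shiho}, a {\it formal smooth pair} $(\cX,\ol{\cX})$ consists of a
separated smooth $p$-adic formal scheme $\ol{\cX}$ over $O_K$ and the
complement $\cX$ of a relative simple normal crossing divisor
$\cD=\bigcup_i\cD_i$. We take $\ol{\cX}$ quasi-compact and connected, of
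relative dimension $d\geq 1$, and we write $X,\ol{X},D,D_i$ for the special
fibers. Let $E$ be a $\nabla$-module, that is, a vector bundle with integrable
connection, on a strict neighborhood of $\cX_K$ in $\ol{\cX}_K$. One calls $E$
{\it overconvergent} when it is the realization of an overconvergent isocrystal
on $(X,\ol{X})/K$.

Shiho's cut-by-curves criterion \cite[Theorem 0.1]{shiho} states that, for
uncountable $k$, the module $E$ is overconvergent as soon as its restrictions to
all curves are. It has since been pointed out that uncountability is not
essential (see the introduction of \cite{gku}). We study the two other
hypotheses. Which curves are really needed? And must $E$ be given on a strict
neighborhood?

A {\it disc} in $\cX$ is an $O_K$-morphism $\gamma:\Spf O_{K'}[[u]]\lra\cX$,
where $K'$ is a finite extension of $K$, with residue field $k'$. We say that
$E$ is {\it trivial on} $\gamma$ if its pull-back to the open unit disc has a
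horizontal basis. The reduction of $\gamma$ and its derivative define a morphism
from $\Spec k'[[u]]$ to the tangent bundle of $X$, and we call $\gamma$
{\it generic} if this morphism has dense image. Generic discs exist for every
$k$, finite fields included (Lemma \ref{exist}). The first main theorem says
that any one of them tests all $\nabla$-modules.

\begin{thm}\label{main1}
Let $k$ be arbitrary and fix a generic disc $\gamma$ in $\cX$. For a
$\nabla$-module $E$ on a strict neighborhood of $\cX_K$ in $\ol{\cX}_K$, the
three conditions below are equivalent.
\begin{enumerate}
\item $E$ is overconvergent.
\item $f^*E$ is overconvergent for every locally closed immersion
$f:(\cY,\ol{\cY})\lra(\cX,\ol{\cX})$ from a formal smooth pair of relative
dimension one with $f^{-1}(\cX)=\cY$.
\item $E$ is trivial on $\gamma$.
\end{enumerate}
If $E$ is not overconvergent, there are a dense open $U\subseteq X$ and a
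non-zero form $\omega\in\Gamma(U,\Sym^n\Omega^1_X)$, $n\geq1$, with the
following property: for every morphism $f$ from a formal smooth pair of relative
dimension one such that $f^*E$ is overconvergent, we have $f^*\omega=0$.
\end{thm}

When $d\geq 2$, a generic disc is transcendental. The second main theorem, which
is the principal result of the paper, shows that one prescribed algebraic curve
also suffices. Its statement involves two numbers.

For $0<\rho<1$, let $\fU_\rho\subseteq\ol{\cX}_K$ be the locus where the local
equations of all the $\cD_i$ have absolute value $\geq\rho$. If $E$ is defined
on $\fU_\rho$, it has an intrinsic generic radius of convergence
$IR_i(E,\rho)\in(0,1]$ at distance $\rho$ from $\cD_i$ (see Section 2). Put
$$ b_i(E):=\inf_\rho\frac{\log IR_i(E,\rho)}{\log\rho}\in[0,\infty), $$
the infimum being over the radii $\rho$ such that $E$ is defined on $\fU_\rho$.
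For an algebraic connection, $b_i(E)$ is at most the Poincar\'e--Katz rank
(Lemma \ref{katz}), so it vanishes in the regular singular case.

Next let $f:(\cY,\ol{\cY})\lra(\cX,\ol{\cX})$ be a morphism of formal smooth
pairs such that $\ol{Y}$ is a proper, geometrically connected curve. Define the
vector bundle $N_f$ on $\ol{Y}$ by
$$ N_f^\vee:=\Ker\bigl(f^*\Omega^1_{\ol{X}}(\log D)\lra
\Omega^1_{\ol{Y}}(\log(\ol{Y}-Y))\bigr). $$
For a closed immersion transversal to $D$, this is the usual normal bundle.
For a vector bundle $N$ on $\ol{Y}$ we put, after extending scalars to an
algebraic closure of $k$,
$$ \mu(N):=\inf\{p^{-m}\deg Q \mid m\geq0,\ Q
\text{ is a quotient line bundle of }\Fr^{m*}N\}, $$
where $\Fr$ is the absolute Frobenius and $\mu(0)=\infty$. This number is
positive when $N$ is ample \cite{barton}. For a direct sum of line bundles it is
the least of their degrees.

\begin{thm}\label{main2}
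Let $k$ be arbitrary, let $f$ be as above and let $E$ be a $\nabla$-module on a
strict neighborhood of $\cX_K$ in $\ol{\cX}_K$. Assume that
\begin{equation}\label{ineq}
\mu(N_f)>\sum_i b_i(E)\deg f^*D_i.
\end{equation}
Then $E$ is overconvergent if and only if $f^*E$ is overconvergent.
\end{thm}

Condition \eqref{ineq} does not involve the rank of $E$, and nothing is assumed
about exponents or Frobenius structures. For complete intersections it takes the
following form, which sharpens the algebraic criterion \cite[Theorem 0.2]{shiho}
and shows that the bound is optimal.

\begin{cor}\label{alg}
Let $\ol{\X}$ be a smooth projective $O_K$-scheme with geometrically connected
fibers of dimension $d\geq2$, let $\D=\bigcup_i\D_i$ be a relative simple normal
crossing divisor with complement $\X$, and let $\bL$ be an ample line bundle.
Let $\ol{\Y}$ be the zero scheme of sections of $\bL^{n_1},\dots,\bL^{n_{d-1}}$,
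where $1\leq n_1\leq\dots\leq n_{d-1}$. Assume that $\ol{\Y}$ is a smooth
relative curve and that $\ol{\Y}\cap\D$ is \'etale over $O_K$. Put
$\Y:=\ol{\Y}\cap\X$.
\begin{enumerate}
\item Let $E$ be an algebraic $\nabla$-module on $\X_K$ with Poincar\'e--Katz
rank $\kappa_i$ along $\D_{i,K}$. If
\begin{equation}\label{ineq2}
n_1(\bL^d)>\sum_i\kappa_i\,(\D_i\cdot\bL^{d-1}),
\end{equation}
then $E$ is overconvergent if and only if $E|_{\Y_K}$ is.
\item Suppose that $\bL=\cO(\sum_ih_i\D_i)$ with $h_i\geq0$. Then there is an
$E$ of rank one for which the two sides of \eqref{ineq2} are equal, which is
trivial on $\Y_K$, and which is not overconvergent.
\end{enumerate}
\end{cor}

Here intersection numbers are taken on a fiber, and an algebraic $\nabla$-module
is called overconvergent if its analytification is overconvergent for the
$p$-adic completion of the pair. Thus a regular singular connection can be tested
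on any one transversal linear curve section. On $\Af^2$, a smooth curve of degree
$n$ transversal to the line at infinity tests all connections of
Poincar\'e--Katz rank $\leq\kappa$ if and only if $n>\kappa$.

Lefschetz theorems for overconvergent isocrystals, such as that of Abe--Esnault
\cite{ae}, start from an overconvergent object and compare its monodromy with
that of a restriction. In Theorem \ref{main2}, overconvergence itself is the
conclusion. Ampleness relative to a ramification divisor also occurs in the
Lefschetz theorem of Kerz--Saito \cite{ks} for abelian coverings. Our proof
reduces modulo the maximal ideal those Taylor coefficients of $E$ along the curve
which dominate all earlier ones. This gives sections of $\Sym^nN_f^\vee$ with few
poles, which \eqref{ineq} forbids. Playing leading terms against the positivity
of a normal bundle is an idea of Hartshorne \cite{hartshorne}, used in arithmetic
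by Bost \cite{bost}. For Theorem \ref{main1}, the main input is the effective
bound of Dwork--Robba \cite{dr}.

The strongest cut-by-curves criterion one could hope for would start from a
convergent isocrystal, with no extension to a strict neighborhood given. With a
Frobenius structure added, this is Kedlaya's conjecture
\cite[Conjecture 5.17]{notes}; Grubb--Kedlaya--Upton \cite{gku} proved it over
finite fields under a uniformity hypothesis on wild ramification. The third main
theorem shows that in Shiho's setting, where there is no Frobenius structure, the
statement is false, even for uncountable $k$.

\begin{thm}\label{main3}
Let $k$ be perfect. There exist a formal smooth pair $(\cX,\ol{\cX})$, with
$\ol{X}$ a projective surface, and a convergent isocrystal $\cE$ of rank $5$ on
$X/K$ with the following properties.
\begin{enumerate}
\item For every morphism $g:C\lra X$ from a smooth curve over $k$, the isocrystal
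$g^*\cE$ comes from an overconvergent isocrystal on $C/K$.
\item The realization of $\cE$ on $\cX_K$ does not extend to a $\nabla$-module on
any strict neighborhood of $\cX_K$ in $\ol{\cX}_K$. In particular, $\cE$ does not
come from an overconvergent isocrystal.
\end{enumerate}
\end{thm}

The example uses a Liouville exponent to obtain a horizontal section which is
convergent but not overconvergent. This failure of full faithfulness is a known
phenomenon; see Abe \cite{abe}. We combine it with unit-root classes of a proper
curve. The example does not contradict Kedlaya's conjecture.

\section*{Convention}

We fix a uniformizer $\pi$ of $K$ and normalize $|p|=p^{-1}$. Radii such as
$\lam,\rho,\eta$ are taken in the divisible closure of $|K^\times|$. The norm of
a matrix is the maximum of the norms of its entries.

A {\it chart} is a connected affine open $\ol{\cU}=\Spf A\subseteq\ol{\cX}$ with
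\'etale coordinates $t_1,\dots,t_d$ such that, after renumbering, the components
of $\cD$ which meet $\ol{\cU}$ are $\cD_1,\dots,\cD_s$, with equations
$t_1,\dots,t_s$. We put $\cU:=\ol{\cU}\cap\cX$, $\pa_i:=\pa/\pa t_i$ and, for a
multi-index $I$,
$$ \pa^{[I]}:=\prod_{i=1}^d\frac{\pa_i^{I_i}}{I_i!},\qquad
\pa^{\langle I\rangle}:=t_1^{I_1}\cdots t_s^{I_s}\,\pa^{[I]}. $$
The $\pa^{[I]}$ with $|I|\leq n$ form a basis of the sheaf $\Diff_n$ of
differential operators of order $\leq n$ over $O_K$, and $\Diff_n/\Diff_{n-1}$
is dual to $\Sym^n\Omega^1$. The $\pa^{\langle I\rangle}$ with $|I|\leq n$ form a
basis of the subsheaf of operators preserving all the ideals
$(t_1^{m_1}\cdots t_s^{m_s})$. So both spans are independent of the coordinates.

We write $F$ for the completion of $\Frac A$ for the $\pi$-adic norm. It does not
depend on the chart, and its norm induces the supremum norm of $\cU_K$.
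If $(e_\alpha)$ is a finite generating family of a projective module, a
{\it dual family} consists of linear forms $\psi_\alpha$ with
$e=\sum_\alpha\psi_\alpha(e)e_\alpha$ for all $e$. We use freely that a coherent
module with connection on a smooth rigid space over $K$ is locally free.

\section{Proof of the first main theorem}

We start from Berthelot's description of overconvergence.

\begin{prop}[{\cite[2.2.13]{berthelot}, \cite[2.5.6--8]{kedlayaI};
see also \cite[\S1]{shiho}}]\label{berth}
Overconvergence is Zariski local on $\ol{\cX}$. Suppose that $\ol{\cX}$ is a
chart, and let $(e_\alpha)$ generate $E$ on some $\fU_{\lam_0}$. Then $E$ is
overconvergent if and only if, for each $\eta<1$ and all $\lam<1$ close enough to
$1$ $($depending on $\eta)$, we have
$\|\pa^{[I]}e_\alpha\|_\lam\,\eta^{|I|}\to0$ as $|I|\to\infty$. Here
$\|\cdot\|_\lam$ is a Banach norm on $\Gamma(\fU_\lam,E)$.
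\end{prop}

The next proposition is proved in \cite[\S1]{shiho} for polyannuli. We give a
direct proof for all pairs.

\begin{prop}\label{generic}
$E$ is overconvergent if and only if
\begin{equation}\label{solv}
\limsup_{|I|\to\infty}|\pa^{[I]}e|^{1/|I|}\leq1\qquad
\text{for all }e\in E\otimes F.
\end{equation}
\end{prop}

\begin{proof}
Condition \eqref{solv} is independent of the chart and of the norm on
$E\otimes F$, and by the Leibniz rule it can be checked on generators. So it is
necessary, by Proposition \ref{berth}.

For the converse we may assume that $\ol{\cX}$ is a chart. Take generators
$(e_\alpha)$ on $\fU_{\lam_0}$ and a dual family $(\psi_\alpha)$. Let
$|\cdot|_\lam$ be the supremum norm of $\fU_\lam$, with $\fU_1=\cX_K$, and put
$\|e\|_\lam:=\max_\alpha|\psi_\alpha(e)|_\lam$. For fixed $e$ we have
$\|e\|_\lam\to\|e\|_1$ as $\lam\to1$. The open polydisc of radius $\lam$ around a
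point of $\fU_\lam$ lies in $\fU_\lam$, so
$|\pa_i^{[j]}g|_\lam\leq\lam^{-j}|g|_\lam$ for functions $g$. Hence the operator
norm satisfies
$$ \|\pa_i^{[N]}\|_\lam\leq\lam^{-N}\max_{j\leq N,\,\alpha}
\|\pa_i^{[j]}e_\alpha\|_\lam. $$
Given $\eta<1$, take $\delta<1$ with $\eta<\delta^2$. By \eqref{solv} there is
$N$ such that $\|\pa_i^{[j]}e_\alpha\|_1<\delta^{-N}$ for all $i,\alpha$ and
$j\leq N$, and such that $|N!|^{1/N}\leq\delta^{-1}p^{-1/(p-1)}$. For $\lam$ close
to $1$ we get $\|\pa_i^{[N]}\|_\lam\leq\delta^{-N}$, and therefore
$\|\pa_i^n\|_\lam\leq C_\lam(\delta^{-2}p^{-1/(p-1)})^n$ for all $n$ and some
constant $C_\lam$. As $|n!|\geq p^{-n/(p-1)}$, this gives
$\|\pa^{[I]}\|_\lam\leq C_\lam^d\,\delta^{-2|I|}$, and Proposition \ref{berth}
applies.
\end{proof}

In particular, overconvergence is unaffected when $K$ is replaced by a complete
discretely valued extension.

For a chart $\ol{\cU}$, a finite extension $K'/K$ and $x\in\cU(O_{K'})$, consider
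the condition
$$ (*)_x:\qquad\limsup_{|I|\to\infty}|(\pa^{[I]}e)(x)|^{1/|I|}\leq1\quad
\text{for all }e\in\Gamma(\cU_K,E). $$

\begin{lem}\label{taylor}
If $E$ is overconvergent, then $(*)_x$ holds. If $(*)_x$ holds, then $E$ is
trivial on every disc $\gamma$ with $\gamma(0)=x$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{solv}. For the second, let $B$ be the
residue polydisc of $x$ over $K'$. By $(*)_x$, the formula
$e\mapsto\sum_I(\pa^{[I]}e)(x)\,(t-t(x))^I$ defines a horizontal map
$E|_B\lra E(x)\otimes\cO_B$. It is bijective at $x$, hence everywhere.
\end{proof}

\begin{lem}\label{exist}
For every $x\in\cX(O_{K'})$ there is a generic disc $\gamma$ with $\gamma(0)=x$.
\end{lem}

\begin{proof}
Since $k'((v))$ has infinite transcendence degree over $k'$, we can choose
$\phi_1,\dots,\phi_{2d}\in vk'[[v]]$ algebraically independent over $k'(v)$. The
$d$ series $\phi_i(u^p)+u\phi_{d+i}(u^p)$ and their derivatives $\phi_{d+i}(u^p)$
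are then algebraically independent over $k'$. Lift these $d$ series to
$\gamma_i\in uO_{K'}[[u]]$ and define $\gamma$ by
$\gamma^*t_i=t_i(x)+\gamma_i$.
\end{proof}

Let $\cA_{K'}$ be the completion of $\Frac O_{K'}[[u]]$ for the Gauss norm. Its
residue field is $k'((u))$. We need the theorem of Dwork--Robba in the following
form.

\begin{prop}[Dwork--Robba]\label{DR}
Let $M$ be a free module of rank $r$ with connection over $O_{K'}[[u]][1/p]$
which has a horizontal basis on the open unit disc. Let $\e$ be a basis of
$M\otimes\cA_{K'}$ and write $\pa_u^{[n]}\e=\e H_n$. If $c\geq\max(1,|H_1|)$,
then $|H_n|\leq(cn)^{r-1}$ for all $n\geq1$.
\end{prop}

\begin{proof}
Suppose first that $\e$ is defined over $\Frac O_{K'}[[u]]$. Its matrix $Z$ in a
horizontal basis is meromorphic on the open disc and satisfies
$\pa_u^{[n]}Z=ZH_n$. In this situation the theorem of Dwork--Robba (\cite{dr},
\cite[IV.3.1]{dgs}; for meromorphic coefficients see also \cite[\S4.2]{bdv})
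states that
$$ |H_n|\leq n^{r-1}\max_{0\leq j<r}|j!H_j|. $$
Since $|j!H_j|\leq\max(1,|H_1|)^j$, we obtain
$|H_n|\leq(n\max(1,|H_1|))^{r-1}$. For fixed $n$, both sides depend continuously
on $\e$. So the inequality holds for every basis, by density.
\end{proof}

We also record the chain rule. Let $L$ be either $\cA_{K'}$ or the completed
function field of a smooth formal curve with \'etale coordinate $u$. In both cases
the $\pa_u^{[j]}$ preserve the valuation ring $O_L$. Let
$\gamma^*:\cO(\cU)\lra O_L$ be an $O_K$-homomorphism and put
$\tau_i:=\pa_u(\gamma^*t_i)$. Composition of Taylor series gives, for a section
$e$ of $E$,
$$ \sum_n\pa_u^{[n]}(\gamma^*e)\,h^n=\sum_J\gamma^*(\pa^{[J]}e)
\prod_i\Bigl(\sum_{j\geq1}\pa_u^{[j]}(\gamma^*t_i)\,h^j\Bigr)^{J_i}. $$
Hence there are $c_{n,J}\in O_L$, independent of $e$, with
\begin{equation}\label{chain}
\pa_u^{[n]}(\gamma^*e)=\sum_{|J|=n}\tau^J\gamma^*(\pa^{[J]}e)
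+\sum_{|J|<n}c_{n,J}\,\gamma^*(\pa^{[J]}e).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Condition (1) implies (2) by functoriality, and it implies (3) by Lemma
\ref{taylor}. Assume from now on that $E$ is not overconvergent, and let $r$ be
its rank.

The local ring of $\cX$ at its generic point is a discrete valuation ring with
uniformizer $\pi$. So there is a chart $\cU\subseteq\cX$ such that $E$ has a basis
$\e$ on $\cU_K$. Write $\pa^{[I]}\e=\e G_I$, and put $g_n:=\max_{|I|=n}|G_I|$ and
$c:=\max(1,g_1)$. By Proposition \ref{generic}, $g_n$ is not bounded by a
polynomial in $n$. Let $n\geq1$ be the least integer with $g_n>(cn)^{r-1}$. Then
$g_j<g_n$ for all $j<n$. Choose a matrix position $(\alpha,\beta)$ at which $g_n$
is attained and $\varpi\in K$ with $|\varpi|=g_n$. Put
$$ \omega:=\sum_{|I|=n}\bigl(\varpi^{-1}(G_I)_{\alpha\beta}\bmod\pi\bigr)\,(dt)^I
\in\Gamma(U,\Sym^n\Omega^1_X). $$
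This form is non-zero.

\claim{1}{Let $\gamma$ be a disc whose reduction maps $\Spec k'((u))$ into $U$
and does not pull $\omega$ back to zero. Then $E$ is not trivial on $\gamma$.}

Indeed, $\gamma^*E$ is free over the principal ideal domain $O_{K'}[[u]][1/p]$,
and $\gamma^*\e$ is a basis of $\gamma^*E\otimes\cA_{K'}$. For this basis,
\eqref{chain} gives $|H_1|\leq c$ and
$|H_n-\sum_{|I|=n}\tau^I\gamma^*G_I|<g_n$. The hypothesis on $\omega$ says that
the $(\alpha,\beta)$ entry of the last sum has norm $g_n$. So
$|H_n|=g_n>(cn)^{r-1}$, and the claim follows from Proposition \ref{DR}.

The form $\omega$ is a non-zero function on the tangent bundle of $U$. So the
claim applies to every generic disc, and (3) fails. Next let $f$ be a morphism
from a curve with $f^*\omega\neq0$. The claim applies to the residue disc of a
separable closed point of $Y\cap f^{-1}(U)$ at which $f^*\omega$ does not vanish.
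By Lemma \ref{taylor}, $f^*E$ is not overconvergent. This proves the last
assertion of the theorem.

To see that (2) fails, we need one immersed curve with $f^*\omega\neq0$. Choose a
closed point $x\in U$ with $\omega(x)\neq0$ whose residue field is separable over
$k$ and has more than $n$ elements. There is a $k(x)$-rational tangent vector $v$
at $x$ with $\omega(v)\neq0$. Take $d-1$ functions vanishing at $x$ whose
differentials span the annihilator of $v$. Near $x$, their lifts cut out a smooth
formal curve $\cY\subseteq\cX$, and the pair $(\cY,\cY)$ is as required.
\end{proof}

Theorem \ref{main1} and Lemmas \ref{taylor} and \ref{exist} give the following
transfer statement. It is close to the estimates in several variables of
\cite[\S4]{bdv}.

\begin{cor}\label{point}
If $(*)_x$ holds for one point $x$, then $E$ is overconvergent.
\end{cor}

\begin{rem}
If $(\cX,\ol{\cX})$ is the completion of a pair of smooth $O_K$-schemes, the
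lifts at the end of the proof can be taken algebraic. So
\cite[Theorem 0.2]{shiho} holds for every $k$ and without its projectivity
hypothesis.
\end{rem}

\section{Proof of the second main theorem}

We first define $IR_i(E,\rho)$, following Kedlaya--Xiao \cite{kx}. Take a chart
meeting $\cD_i$, and let $|\cdot|_{i,\rho}$ be the supremum norm of the affinoid
$$ \{x\in\ol{\cU}_K\mid |t_i(x)|=\rho,\ |t_j(x)|=1\ (j\leq s,\ j\neq i)\}. $$
After a totally ramified extension of $K$, this affinoid has a smooth model whose
special fiber is a dense open subset of $D_i\times\G_m$. So the norm is
multiplicative, and the completed fraction field $F_{i,\rho}$ does not depend on
the chart. The operators $\pa^{\langle I\rangle}$ have norm $\leq1$ on
$F_{i,\rho}$. If $E$ is defined on $\fU_\rho$, we put
$$ IR_i(E,\rho):=\min\Bigl\{1,\ \inf_{e\in E\otimes F_{i,\rho}}\
\liminf_{|I|\to\infty}|\pa^{\langle I\rangle}e|_{i,\rho}^{-1/|I|}\Bigr\}. $$
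This is independent of the chart and of the norm on $E\otimes F_{i,\rho}$. By the
Leibniz rule it suffices to let $e$ run through a basis. The number is positive,
because the $\pa_j$ are bounded operators and $|n!|\geq p^{-n/(p-1)}$.

We need two lemmas. The first turns a bound at distance $\rho_i$ from each
$\cD_i$ into a bound on polar parts.

\begin{lem}\label{polar}
Let $\ol{\cU}=\Spf A$ be a chart and let
$\rho_1,\dots,\rho_s\in[\lam,1)\cap|K^\times|$. Let $G$ be an analytic function
on $\fU_\lam\cap\ol{\cU}_K$ with $|G|_{i,\rho_i}\leq1$ for $1\leq i\leq s$. Then
the restriction of $G$ to $\cU_K$ lies in $A[1/p]+\cO(\cU)$.
\end{lem}

\begin{proof}
We may assume $s\geq1$. Fix $i\leq s$ and $\varpi\in K$ with $|\varpi|=\rho_i$.
Let $A_i$ be the $p$-adic completion of $A[1/t_j:j\leq s,\,j\neq i]$, and put
$$ B:=A_i\langle w\rangle/(t_iw-\varpi),\qquad
C:=A_i\langle w'\rangle/(t_i-\varpi w'), $$
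and $B':=B\langle1/w\rangle=C\langle1/w'\rangle$, where $ww'=1$. These rings are
flat over $O_K$. With $R:=A_i/(\pi,t_i)$, we have
$$ B/\pi=A_i/\pi\oplus wR[w],\qquad C/\pi=R[w^{-1}],\qquad B'/\pi=R[w,w^{-1}]. $$
So $B/(A_i+\pi B)\lra B'/(C+\pi B')$ is bijective and $B'/C$ has no
$\pi$-torsion. By induction on $N$, the map
$$ B/(A_i+\pi^NB)\lra B'/(C+\pi^NB') $$
is injective for all $N$. Moreover $B'$ is the unit ball of $|\cdot|_{i,\rho_i}$,
because $B'/\pi$ is reduced.

Now $G\in B[1/p]$. Take $N$ so large that $\pi^NG\in B$ for every choice of $i$.
By hypothesis $\pi^NG\in\pi^NB'$, so $\pi^NG\in A_i+\pi^NB$. Thus the class of
$\pi^NG$ in $\cO(\cU)/\pi^N=(A/\pi^N)[1/t_1\cdots t_s]$ lies in $A_i/\pi^N$ for
every $i$. The intersection of these subrings is $A/\pi^N$, since each $t_i$ is a
non-zero divisor in $A/\pi^N$ and stays so modulo any power of another $t_j$.
Hence $\pi^NG\in A+\pi^N\cO(\cU)$.
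\end{proof}

The second lemma is a standard property of vector bundles on curves
(cf.\ \cite{barton}).

\begin{lem}\label{slope}
Let $N$ be a vector bundle and $Q$ a line bundle on a connected smooth projective
curve over an algebraically closed field of characteristic $p$. If
$\Sym^nN^\vee\otimes Q$ has a non-zero section, where $n\geq1$, then
$\deg Q\geq n\mu(N)$.
\end{lem}

\begin{proof}
We may assume that $\mu:=\mu(N)$ is finite. Let $g$ be the genus. For $m\geq0$,
take a line bundle $B$ of degree $\lceil p^m\mu\rceil-2g$ and put
$V:=\Fr^{m*}N\otimes B^{-1}$. Every quotient line bundle of $V$ has degree
$\geq2g$. So $\Hom(V,\Omega^1(z))=0$, that is, $H^1(V(-z))=0$, for every closed
point $z$. Hence $V$ is globally generated, and $\Fr^{m*}N^\vee$ is a subbundle of
a direct sum of copies of $B^{-1}$. Pulling back the given section, we find a
non-zero section of $B^{-n}\otimes Q^{p^m}$. Thus $p^m\deg Q\geq n(p^m\mu-2g)$.
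Let $m$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Only one implication needs proof. We suppose that $f^*E$ is overconvergent and
that $E$ is not, and we derive a contradiction.

By \eqref{ineq} we can choose real numbers $c_i>b_i(E)$ with
\begin{equation}\label{ci}
\mu(N_f)>\sum_ic_i\deg f^*D_i.
\end{equation}
Choose $\rho_i$ with $IR_i(E,\rho_i)>\rho_i^{c_i}$, and $\lam\leq\min_i\rho_i$
such that $E$ is defined on $\fU_\lam$. These properties persist if we replace $K$
by a complete discretely valued extension and attach $c_i,\rho_i$ to each
component of the base change of $\cD_i$. The space $\ol{\cX}$ stays connected,
because $\ol{Y}$ is geometrically connected. So we may assume that $k$ is
algebraically closed.

Take a point of $\cY(O_K)$, let $x$ be its image under $f$, and take a chart
containing $x$. By Corollary \ref{point}, there are $e_0\in\Gamma(\cU_K,E)$ and
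$\eta<1$ such that
\begin{equation}\label{unb}
|(\pa^{[I]}e_0)(x)|\,\eta^{|I|}\quad\text{is unbounded.}
\end{equation}
After a further finite extension, $\eta$ and all $\rho_i$ lie in $|K^\times|$.

Let $L$ be the completed function field of $\cY$, with residue field $k(Y)$. Let
$u$ be an \'etale coordinate on an open subset of $\cY$, and put
$M:=f^*E\otimes L$. Starting from the norm $|\cdot|_0$ attached to a basis of $M$,
define
$$ |m|:=\max_{j\geq0}\eta^j|\pa_u^{[j]}m|_0. $$
The maximum exists by Proposition \ref{generic} applied to $f^*E$. The Leibniz
rule gives $|gm|\leq|g||m|$ for $g\in L^\times$, and applying this to $g^{-1}$
gives equality. So $|\cdot|$ is a norm on $M$ with values in $|K|$, and it has an
orthonormal basis. By construction,
\begin{equation}\label{adapted}
|\pa_u^{[j]}m|\leq\eta^{-j}|m|\qquad(m\in M,\ j\geq0).
\end{equation}

Let $y\in X$ be the image of the generic point of $Y$. Write $\cO_y$ and
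$\Diff_{n,y}$ for the stalks at $y$ of $\cO_\cX$ and $\Diff_n$, and put
$E_y:=\varinjlim_{\cU'\ni y}\Gamma(\cU'_K,E)$. We have maps $f^*:\cO_y\lra O_L$
and $f^*:E_y\lra M$. Choose a finitely generated $\cO_y$-module
$\Lambda\subseteq E_y$ containing $e_0$ with $\Lambda[1/p]=E_y$, and put
$$ a_n:=\max\{|f^*(Pe)|\mid P\in\Diff_{n,y},\ e\in\Lambda\}. $$
By the Leibniz rule, the maximum is attained with $P$ one of the $\pa^{[I]}$ and
$e$ in any given finite generating set of $\Lambda$. The norm of $L$ is the
supremum norm on the generic fiber of any non-empty affine open subset of $\cY$.
So $|(\pa^{[I]}e_0)(x)|$ is at most a constant times $a_{|I|}$, and $a_n\eta^n$ is
unbounded by \eqref{unb}. Hence there is an infinite set $\Sigma$ of integers
$n\geq1$ with
\begin{equation}\label{record}
\eta^{-j}a_{n-j}<a_n\qquad(1\leq j\leq n).
\end{equation}
Note also that $a_n\to\infty$.

For $n\in\Sigma$ choose $\varpi_n\in K$ with $|\varpi_n|=a_n$. Let $\phi:M\lra L$
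be a coordinate form of the orthonormal basis, and let $e\in\Lambda$. The map
$$ \Diff_{n,y}\lra k(Y),\qquad P\longmapsto\varpi_n^{-1}\phi(f^*(Pe))\bmod\pi $$
is $\cO_y$-linear. It kills $\Diff_{n-1,y}$, because $a_{n-1}<a_n$. So it defines
an element
$$ \sigma_n(e)\in\Sym^n(f^*\Omega^1_X)\otimes k(Y), $$
without any choice of coordinates. In a chart containing $y$, the coefficient of
$(dt)^I$ in $\sigma_n(e)$ is the value of this map at $\pa^{[I]}$. Since
$Ph-hP\in\Diff_{n-1,y}$ for $h\in\cO_y$, the map $e\mapsto\sigma_n(e)$ is
$\cO_y$-linear. There are finitely many coordinate forms and finitely many
generators of $\Lambda$. Hence, after replacing $\Sigma$ by an infinite subset, we
may fix $\phi$ and $e$ so that $\sigma_n(e)\neq0$ for all $n\in\Sigma$.

\claim{1}{For $n\in\Sigma$, the element $\sigma_n(e)$ lies in
$\Sym^n(N_f^\vee)\otimes k(Y)$.}

Fix a chart containing $y$ and put $\tau_i:=\pa_u(f^*t_i)$. Let $1\leq j\leq n$
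and $|I|=n-j$. We apply \eqref{chain} to $\pa_u^{[j]}f^*(\pa^{[I]}e)$ and use
$\pa^{[J]}\pa^{[I]}=\binom{I+J}{J}\pa^{[I+J]}$. By \eqref{adapted} and
\eqref{record}, we obtain
$$ \Bigl|\sum_{|J|=j}\binom{I+J}{J}\tau^Jf^*(\pa^{[I+J]}e)\Bigr|
\leq\max(\eta^{-j}a_{n-j},\,a_{n-1})<a_n. $$
Regard $\sigma_n(e)$ as a polynomial $\sigma(T)$ in the variables $T_i=dt_i$, and
let $\ol{\tau}$ be the reduction of $\tau$. The inequality says that the
coefficient of $h^jT^I$ in $\sigma(T+h\ol{\tau})$ is zero. So
$\sigma(T+h\ol{\tau})=\sigma(T)$ as polynomials in $T$ and $h$. This means that
$\sigma$ is a polynomial in the linear forms vanishing on $\ol{\tau}$. These forms
make up the generic fiber of $N_f^\vee$, which proves the claim.

\claim{2}{Put $m_i(n):=\lceil c_in\rceil$. There is a divisor $Z$ on $\ol{Y}$,
independent of $n$, such that for all large $n\in\Sigma$ the element
$\sigma_n(e)$ is a global section of
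$$ \Sym^n(f^*\Omega^1_{\ol{X}}(\log D))\otimes
\cO\Bigl(Z+\sum_im_i(n)f^*D_i\Bigr). $$}

Cover $\ol{\cY}$ by finitely many non-empty affine opens $\ol{\cV}=\Spf R$, each
of which maps into a chart $\ol{\cU}=\Spf A$. It suffices to treat one of them.
Note that $y\in\ol{\cU}$.

We first find a finite generating family $(e_\alpha)$ of
$\Gamma(\fU_\lam\cap\ol{\cU}_K,E)$ whose $\cO_y$-span is exactly $\Lambda$. Start
from any generators $e'_\beta$, scaled so that their span $\Lambda'$ satisfies
$\pi^N\Lambda\subseteq\Lambda'\subseteq\Lambda$ for some $N$. Write a generator
$e'$ of $\Lambda$ as $\pi^{-N}\sum h_\beta e'_\beta$ with $h_\beta\in\cO_y$. Since
$\cO_y/\pi^N$ is a localization of $A/\pi^N$, there are $h,h'_\beta\in A$ with $h$
a unit in $\cO_y$ and $hh_\beta\equiv h'_\beta\bmod\pi^N$. Then
$\pi^{-N}\sum h'_\beta e'_\beta$ is congruent to $he'$ modulo $\Lambda'$.
Adjoining these sections to the $e'_\beta$ gives the required family.

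Let $(\psi_\beta)$ be a dual family. For $|I|=n$ put
$$ G_{I\alpha\beta}:=t^{m(n)}\psi_\beta(\pa^{\langle I\rangle}e_\alpha),
\qquad t^{m(n)}:=t_1^{m_1(n)}\cdots t_s^{m_s(n)}. $$
The linear forms $f^*\psi_\beta$ on $M$ are bounded, so
$|f^*G_{I\alpha\beta}|\leq Ca_n$ for a constant $C\geq1$ independent of $n$. Since
$IR_i(E,\rho_i)>\rho_i^{c_i}$, we have $|G_{I\alpha\beta}|_{i,\rho_i}\leq1$ for
all $i\leq s$ once $n$ is large. Lemma \ref{polar} then gives
$$ f^*G_{I\alpha\beta}=r_{I\alpha\beta}+\epsilon_{I\alpha\beta},\qquad
r_{I\alpha\beta}\in R[1/p],\quad|\epsilon_{I\alpha\beta}|\leq1, $$
and so $|r_{I\alpha\beta}|\leq Ca_n$ for large $n$. On the other hand, $O_L$ is
the completion of $R_{(\pi)}$. So there is $w\in R$ with $|w|=1$, independent of
$n$, such that
$$ w\,\phi(f^*e_\beta)=r_\beta+\epsilon_\beta,\qquad r_\beta\in R[1/p],\quad
|\epsilon_\beta|<C^{-1}. $$
Multiplying and summing over $\beta$, we find
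$$ w\,f^*(t^{m(n)})\,\phi(f^*(\pa^{\langle I\rangle}e_\alpha))
=\sum_\beta r_{I\alpha\beta}r_\beta+
\sum_\beta\bigl(r_{I\alpha\beta}\epsilon_\beta+
\epsilon_{I\alpha\beta}\,w\,\phi(f^*e_\beta)\bigr). $$
The left side has norm $\leq a_n$. The last sum has norm $<a_n$ for large $n$,
because $a_n\to\infty$. Hence $\varpi_n^{-1}\sum_\beta r_{I\alpha\beta}r_\beta$ is
an element of $R[1/p]$ of norm $\leq1$, so it lies in $R$. Its reduction is the
$I$-th coefficient of $w\,f^*(t^{m(n)})\,\sigma_n(e_\alpha)$ in the basis of
monomials in $dt_1/t_1,\dots,dt_s/t_s,dt_{s+1},\dots,dt_d$. So this section is
regular on $\ol{V}$. Finally, $\sigma_n(e)$ is a linear combination of the
$\sigma_n(e_\alpha)$ whose coefficients in $k(Y)$ do not depend on $n$. The claim
follows.

Since $N_f^\vee$ is a subbundle of $f^*\Omega^1_{\ol{X}}(\log D)$, the two claims
show that $\sigma_n(e)$ is a non-zero global section of
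$\Sym^nN_f^\vee\otimes\cO(Z+\sum_im_i(n)f^*D_i)$ for all large $n\in\Sigma$. By
Lemma \ref{slope},
$$ n\mu(N_f)\leq\deg Z+\sum_i\lceil c_in\rceil\deg f^*D_i $$
for infinitely many $n$. This contradicts \eqref{ci}.
\end{proof}

We turn to the setting of Corollary \ref{alg}. An algebraic $\nabla$-module $E$ on
$\X_K$ is defined on $\fU_\rho$ for every $\rho>0$. Take algebraic \'etale
coordinates near the generic point of $D_i$, with $t_1$ an equation of $\D_i$, and
put $\theta_1:=t_1\pa_1$ and $\theta_j:=\pa_j$ for $j\geq2$. Take a basis of $E$
over the function field of $\X_K$. The {\it Poincar\'e--Katz rank} $\kappa_i$ is
the infimum of the $\kappa\geq0$ such that, for each $j$, the matrix of
$\theta_j^n$ has a pole of order at most $\kappa n+O(1)$ along $\D_{i,K}$. It is
zero for a regular singularity.

\begin{lem}\label{katz}
We have $b_i(E)\leq\kappa_i$.
\end{lem}

\begin{proof}
If a rational function $h$ has order $v$ along $\D_{i,K}$, then $|h|_{i,\rho}$ is
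a positive constant times $\rho^v$ for all small $\rho$. Indeed, we may assume
that $h$ is regular on the generic fiber of the chart and that $v=0$. Then
$h=\pi^ah_1+t_1h_2$ with $h_2$ regular and with $h_1$ integral and non-zero on
$D_i$. So $|h|_{i,\rho}=|\pi|^a$ for small $\rho$.

Let $b>\kappa_i$. Choose $N$ such that the matrices of the $\theta_j^n$ with
$n\leq N$ have poles of order $\leq bN$. By the Leibniz rule there is $c\geq1$
such that, for all small $\rho$, each $\theta_j^N$ has operator norm
$\leq(c\rho^{-b})^N$ on $E\otimes F_{i,\rho}$. Since
$\pa^{\langle I\rangle}=\binom{\theta_1}{I_1}\prod_{j\geq2}\theta_j^{I_j}/I_j!$,
we get $IR_i(E,\rho)\geq p^{-1/(p-1)}c^{-1}\rho^b$. Letting $\rho\to0$ gives
$b_i(E)\leq b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alg}]
The curve $\ol{Y}$ is a complete intersection of ample divisors, so it is
geometrically connected. Let $f$ be the inclusion. By transversality,
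$N_f=\bigoplus_j\bL^{n_j}|_{\ol{Y}}$. With $\nu:=n_1\cdots n_{d-1}$, we have
$\mu(N_f)=\nu n_1(\bL^d)$ and $\deg f^*D_i=\nu\,(\D_i\cdot\bL^{d-1})$. So (1)
follows from Theorem \ref{main2} and Lemma \ref{katz}.

In (2), the first equation of $\ol{\Y}$ is a regular function $g$ on $\X$ with a
pole of order $\leq n_1h_i$ along $\D_i$. Put $E:=(\cO,d+dg)$. It is trivial on
$\Y_K$. Near a point of $Y$, the function $g$ belongs to a system of \'etale
coordinates, and $(\pa/\pa g)^{[n]}$ sends the basis element $1$ to $1/n!$. So $E$
is not overconvergent, by Proposition \ref{generic}. As $\kappa_i\leq n_1h_i$, the
right side of \eqref{ineq2} is at most the left side. By (1), the two are equal.
\end{proof}

\begin{rem}
Transversality cannot be dropped from Corollary \ref{alg}, and the positivity in
Theorem \ref{main2} must be measured on the special fiber. On
$\G_m^2\subseteq\PP^1\times\PP^1$, the regular singular connection
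$(\cO,d+p^{-1}dt_1/t_1)$ is not overconvergent, since
$|\binom{1/p}{n}|\geq p^n$. Yet it is trivial on the smooth ample curve
$t_1=(1-t_2)^p$. For this curve $N_f$ is trivial, while its analogue on the
generic fiber has degree $1$.
\end{rem}

\section{Proof of the third main theorem}

In this section $k$ is perfect. We construct $\cE$ over $\Q_p$ and extend scalars
without changing the notation.

Define integers $j_0:=1$ and $j_{l+1}:=j_l+p^{j_l}$. Their $p$-adic limit
$\alpha\in\Z_p$ satisfies $|\alpha-j_l|=p^{-j_l}$. Let $t$ be the coordinate of
$\G_m$, let $\vartheta:=t\,d/dt$, and put
$$ v:=\sum_{l\geq0}p^lt^{j_l},\qquad
a:=(\vartheta-\alpha)v=\sum_{l\geq0}p^l(j_l-\alpha)t^{j_l}. $$
The series $v$ converges on $T_1:=\{|t|=1\}$, and $a$ converges for $|t|<p$. Let
$V$ be the $\nabla$-module on $\{0<|t|<p\}$ with basis $e_1,e_2,e_3$ and
$$ \vartheta e_1=-\alpha e_1,\qquad\vartheta e_2=ae_1,\qquad\vartheta e_3=e_2. $$
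Put $L_1:=(\cO,d-\alpha\,dt/t)$ and $L_2:=(\cO,d)$. Over $T_1$ we have horizontal
injections
$$ \iota_1:L_1\lra V,\ \ 1\mapsto e_1,\qquad
\iota_2:L_2\lra V,\ \ 1\mapsto e_2-ve_1. $$

Let $S$ be a geometrically connected smooth projective curve over $\mathbb{F}_p$
of $p$-rank at least $2$. For example, the curve
$y^p-y=x+x^{-1}+(x-1)^{-1}$ has $p$-rank $2(p-1)$ by the Deuring--Shafarevich
formula. Let $\cS$ be a lift of $S$ to $\Z_p$ and put
$H:=H^1_\crys(S/\Z_p)=H^1_\dR(\cS/\Z_p)$. The rank of the unit-root part
$\bigcap_n\Fr^nH$ is the $p$-rank, so it contains linearly independent classes
$\xi_1,\xi_2$. Let $\cP_j$ be the extension of $\cO$ by $\cO$ with class $\xi_j$.

Put $(\cX,\ol{\cX}):=(\wh{\G}_m\times\cS,\ \wh{\PP}^1\times\cS)$, and let $q$
denote the first projection. On $\cX_K=T_1\times\cS_K$, we push out
$(L_1\boxtimes\cP_1)\oplus(L_2\boxtimes\cP_2)$ along $(\iota_1,\iota_2)$. This
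gives an extension
\begin{equation}\label{ext}
0\lra q^*V\lra E\lra q^*(L_1\oplus L_2)\lra0
\end{equation}
with class $\iota_1\otimes\xi_1+\iota_2\otimes\xi_2$. Since $\alpha\in\Z_p$, the
module $L_1$ is trivial on every disc. Every one-form on an open disc is exact, so
triviality on a disc passes to extensions. By Theorem \ref{main1}, applied with
empty boundary, $V|_{T_1}$, $\cP_j$ and $E$ therefore define convergent
isocrystals. Let $\cE$ be the one defined by $E$. It has rank $5$.

The idea is that \eqref{ext} splits at each point at infinity of each curve, while
an extension of $E$ to a strict neighborhood would extend the images of both
$\iota_1$ and $\iota_2$. We prepare one lemma for each half.

Put $W:=W(k)$ and $K_0:=W[1/p]$. Let $C$ be a connected smooth affine curve over
$k$ with smooth compactification $\ol{C}$, and let $(\cC,\ol{\cC})$ be a lift to
$W$. Put $R:=\cO(\cC)[1/p]$, and let $R^\dagger\subseteq R$ be the ring of
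overconvergent functions. For $z\in\ol{C}-C$, expansion in a local parameter $u$
maps $R$ to $\cA_z:=\cA_{W(k(z))[1/p]}$. Let $\cA_z^\dagger\subseteq\cA_z$ be the
subring of series which converge on some annulus $\lam\leq|u|<1$. The next lemma
is a simple case of the local nature of overconvergence on curves
(cf.\ \cite{mt}).

\begin{lem}\label{ML}
Let $M$ be a finite free $R^\dagger$-module with connection. If a form
$\omega\in M\otimes\Omega^1_R$ becomes exact over $\cA_z$ for every
$z\in\ol{C}-C$, then there is $m\in M\otimes R$ with
$\omega-\nabla m\in M\otimes\Omega^1_{R^\dagger}$.
\end{lem}

\begin{proof}
The map $R/R^\dagger\lra\bigoplus_z\cA_z/\cA_z^\dagger$ is bijective. For the
affine line this is clear from the series. In general, the Riemann--Roch theorem
gives a finite flat map $\ol{\cC}\lra\wh{\PP}^1$ for which $\cC$ is the inverse
image of $\wh{\Af}^1$. The map for $C$ is then obtained from the map for the
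affine line by tensoring with the finite projective module $R^\dagger$.

Write $\omega=\nabla m_z$ with $m_z\in M\otimes\cA_z$. By surjectivity, there is
$m\in M\otimes R$ with $m-m_z\in M\otimes\cA_z^\dagger$ for all $z$. Then
$\omega-\nabla m=\nabla(m_z-m)$ has coefficients in $\cA_z^\dagger$ for all $z$.
By injectivity, it is defined over $R^\dagger$.
\end{proof}

For $\lam<1$ put $T_\lam:=\{\lam\leq|t|\leq\lam^{-1}\}$, and let
$\cO^\dagger:=\bigcup_{\lam<1}\cO(T_\lam)$.

\begin{lem}\label{unit}
If $h\in\cO(T_1)^\times$ and $\vartheta h/h\in\cO^\dagger$, then $h$ is a unit of
$\cO^\dagger$.
\end{lem}

\begin{proof}
A Laurent polynomial close to $h$ has no zero on $T_1$, so it is a unit of
$\cO^\dagger$. Dividing by it, we may assume $|h-1|<|p|^2$. Then $\ell:=\log h$
lies in $\cO(T_1)$, has norm $<|p|^2$ and satisfies
$\vartheta\ell\in\cO^\dagger$. Termwise integration gives $\ell\in\cO^\dagger$.
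For $\lam$ close to $1$ we still have $|\ell|<|p|^2$ on $T_\lam$, so
$h=\exp\ell$ is a unit there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We prove (1). We may assume that $K=K_0$, and that $C$ is connected and affine.
Write $g=(g_1,g_2)$. The unit $g_1^*t$ lifts to a unit of
$R^\dagger\cap\cO(\cC)$. By substitution we obtain free $R^\dagger$-modules with
connection $V_C$ and $L_C$ realizing $g_1^*V$ and $g_1^*(L_1\oplus L_2)$. Put
$M:=\Hom(L_C,V_C)$. The maps $\iota_j$ give horizontal elements of $M\otimes R$.
Let $\omega_j$ be a one-form on $\cC$ representing
$g_2^*\xi_j\in H^1_\crys(C/W)$. Then the realization of $g^*\cE$ is the extension
of $L_C\otimes R$ by $V_C\otimes R$ defined by
$$ \omega:=\iota_1\otimes\omega_1+\iota_2\otimes\omega_2. $$

\claim{1}{For each $z\in\ol{C}-C$, the form $\omega_j$ is exact over $\cA_z$.}

As $S$ is proper, $g_2$ extends to $\ol{C}$. Let $\cV\subseteq\ol{\cC}$ be an
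affine neighborhood of $z$, and let $\omega'$ be a one-form on $\cV$ representing
the pull-back of $\xi_j$. Then $\omega_j-\omega'$ is exact on $\cV\cap\cC$. The
class of $\omega'$ lies in the image of every power of Frobenius, and a lift of
Frobenius is divisible by $p$ on one-forms. So
$\omega'\in p^n\Omega^1(\cV)+d\cO(\cV)$ for all $n$. If we expand
$\omega'=\sum_{m\geq1}c_mu^m\,du/u$, this gives $c_m\in(p^n,m)W(k(z))$ for all
$n$. Hence $m$ divides $c_m$, and $\omega'\in d\,W(k(z))[[u]]$. This proves the
claim.

Since the $\iota_j$ are horizontal, $\omega$ is exact over each $\cA_z$. By Lemma
\ref{ML}, the realization of $g^*\cE$ descends to $R^\dagger$, so it extends to a
strict neighborhood of $\cC_K$ in $\ol{\cC}_K$. It satisfies \eqref{solv} because
$g^*\cE$ is convergent. So the extension is overconvergent, by Proposition
\ref{generic}.

Next we prove (2). Suppose that $E$ extends to a $\nabla$-module $E'$ on a strict
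neighborhood. We may take this to be $T_\lam\times\cS_K$ for some $\lam<1$.

\claim{2}{There is a $\nabla$-module $V'$ on $T_\lam$, with
sub-$\nabla$-modules $W_1$ and $W_2$, such that $(V',W_1,W_2)$ restricts on $T_1$
to $(V,\iota_1L_1,\iota_2L_2)$.}

Let $\cH^i$ denote relative de Rham cohomology along $q$. Since $\cS_K$ is proper,
Kiehl's finiteness theorem and the Gauss--Manin connection make $\cH^i$ of a
$\nabla$-module into a $\nabla$-module on the base. We have $\cH^0(q^*N)=N$ and
$\cH^1(q^*N)=N\otimes_{\Z_p}H$. Up to sign, the connecting map of \eqref{ext} is
$$ \delta:L_1\oplus L_2\lra V\otimes H,\qquad
(x_1,x_2)\longmapsto\iota_1(x_1)\otimes\xi_1+\iota_2(x_2)\otimes\xi_2. $$
It is injective, so $\cH^0(E)=V$ on $T_1$.

Put $V':=\cH^0(E')$. The natural horizontal map $q^*V'\lra E'$ is injective over
$T_1$. Its kernel is locally free on a connected space, so it is zero. Let $Q'$ be
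the cokernel. The sequence $0\to q^*V'\to E'\to Q'\to0$ extends \eqref{ext}, so
its connecting map $\delta':\cH^0(Q')\lra V'\otimes H$ extends $\delta$. Choose
linear forms $\ell_1,\ell_2$ on $H\otimes K$ dual to $\xi_1,\xi_2$. The images
$W_j$ of $(1\otimes\ell_j)\circ\delta'$ satisfy the claim.

Now consider $V'/W_2$. On $T_1$ it has the basis $e_1,e_3$, with
$\vartheta e_1=-\alpha e_1$ and $\vartheta e_3=ve_1$. The ring $\cO(T_\lam)$ is a
principal ideal domain. So $V'/W_2$ has a basis whose first element generates the
image of $W_1$. On $T_1$ this basis has the form
$$ h_1e_1,\quad h_3(e_3+we_1)\qquad
(h_1,h_3\in\cO(T_1)^\times,\ w\in\cO(T_1)). $$
The diagonal entries of the connection matrix are $\vartheta h_1/h_1-\alpha$ and
$\vartheta h_3/h_3$. By Lemma \ref{unit}, after moving $\lam$ closer to $1$ we may
assume $h_1=h_3=1$. The remaining entry is then
$$ v+(\vartheta-\alpha)w\in\cO(T_\lam). $$
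Write $w=\sum_nw_nt^n$. The coefficient of $t^{j_l}$ in this function is
$p^l+(j_l-\alpha)w_{j_l}$, which has absolute value $p^{-l}$ for large $l$.
Convergence at $|t|=\lam^{-1}$ would force $p^{-l}\lam^{-j_l}\to0$. This is false,
because $j_l/l\to\infty$. So $E'$ does not exist.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abe} T.~Abe, {\it Some notes on Tsuzuki's full faithfulness conjecture},
Int. Math. Res. Not. (2011).

\bibitem{ae} T.~Abe and H.~Esnault, {\it A Lefschetz theorem for overconvergent
isocrystals with Frobenius structure}, arXiv:1607.07112.

\bibitem{bdv} F.~Baldassarri and L.~Di Vizio, {\it Continuity of the radius of
convergence of $p$-adic differential equations on Berkovich analytic spaces},
arXiv:0709.2008.

\bibitem{barton} C.~M.~Barton, {\it Tensor products of ample vector bundles in
characteristic $p$}, Amer. J. Math. {\bf 93} (1971).

\bibitem{berthelot} P.~Berthelot, {\it Cohomologie rigide et cohomologie rigide
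\`a supports propres, premi\`ere partie}, Pr\'epublication IRMAR 96-03 (1996).

\bibitem{bost} J.-B.~Bost, {\it Algebraic leaves of algebraic foliations over
number fields}, Publ. Math. IH\'ES {\bf 93} (2001).

\bibitem{dgs} B.~Dwork, G.~Gerotto and F.~J.~Sullivan, {\it An introduction to
$G$-functions}, Ann. of Math. Studies {\bf 133}, Princeton Univ. Press, 1994.

\bibitem{dr} B.~Dwork and P.~Robba, {\it Effective $p$-adic bounds for solutions
of homogeneous linear differential equations}, Trans. Amer. Math. Soc. {\bf 259}
(1980), 559--577.

\bibitem{gku} T.~Grubb, K.~S.~Kedlaya and J.~Upton, {\it A cut-by-curves
criterion for overconvergence of $F$-isocrystals}, arXiv:2202.03604.

\bibitem{hartshorne} R.~Hartshorne, {\it Cohomological dimension of algebraic
varieties}, Ann. of Math. {\bf 88} (1968).

\bibitem{kedlayaI} K.~S.~Kedlaya, {\it Semistable reduction for overconvergent
$F$-isocrystals, I: Unipotence and logarithmic extensions}, Compos. Math.
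{\bf 143} (2007).

\bibitem{notes} K.~S.~Kedlaya, {\it Notes on isocrystals}, arXiv:1606.01321.

\bibitem{kx} K.~S.~Kedlaya and L.~Xiao, {\it Differential modules on $p$-adic
polyannuli}, J. Inst. Math. Jussieu {\bf 9} (2010), 155--201.

\bibitem{ks} M.~Kerz and S.~Saito, {\it Lefschetz theorem for abelian fundamental
group with modulus}, Algebra Number Theory {\bf 8} (2014).

\bibitem{mt} S.~Matsuda and F.~Trihan, {\it Image directe sup\'erieure et
unipotence}, J. Reine Angew. Math. {\bf 569} (2004).

\bibitem{shiho} A.~Shiho, {\it Cut-by-curves criterion for the overconvergence of
$p$-adic differential equations}, Manuscripta Math. {\bf 132} (2010);
arXiv:0906.4383.

\end{thebibliography}

\end{document}
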